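\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title[Lifted random walks on groups of moderate growth]{Square-root speed-up for lifted random walks on groups of moderate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the persistent random walk with refreshment probability $p$ on a nilpotent Cayley graph of bounded class and degree mixes in total variation in time of order $p^{-1}+pD^2$, where $D$ is the diameter. More generally, on every Cayley graph of bounded degree with $D\ge |G|^\varepsilon$, an explicit lifted walk with a bounded number of internal states mixes in time of order $D$, whereas the simple random walk needs time $D^2$. For group-invariant walks, the number of internal states cannot be chosen independently of $\varepsilon$. The spectral gap of the persistent walk on an arbitrary finite group is also estimated.
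\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose and motivation}
A lift of a Markov chain is obtained by adding an internal variable, such as a velocity, in order to suppress diffusive behavior. Diaconis, Holmes and Neal \cite{DHN00} showed that two velocities reduce the mixing time on the cycle $\Z/n\Z$ from $n^2$ to $n$. Chen, Lov\'asz and Pak \cite{CLP99} proved that a square root is essentially the most one can gain, and they constructed nearly optimal lifts of general chains. Their lifts store entire paths, so that the number of internal states grows with the graph.

On a Cayley graph there is a much simpler candidate, the persistent walk: one keeps multiplying by the same generator, and resamples it with a small probability $p$. Diaconis and Miclo \cite{DM13} conjectured that it achieves the square-root speed-up on abelian groups such as $(\Z/n\Z)^m$. This was recently proved by Eberle and L\"orler \cite{EL26}, for the $L^2$ relaxation time of the continuous-time chain. We also refer to \cite{Du26} for $L^2$ bounds on persistent Metropolis chains in discrete time.
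\medskip

\noindent
Diffusive behavior is not specific to abelian groups. By the work of Diaconis and Saloff-Coste \cite{DSC94}, the simple random walk mixes in time of order $D^2$ on every Cayley graph of bounded degree, moderate growth and diameter $D$. This class contains the nilpotent groups of bounded class, and by \cite{BT16} it consists of the graphs with $D\ge|G|^\varepsilon$. The question studied here is whether a bounded number of internal states suffices to reach time $D$ on this whole class. To our knowledge, it had not been treated beyond abelian groups.

The answer has three parts. On nilpotent groups the persistent walk is enough, and we find the order of its mixing time for every $p$ (Theorem~\ref{th:nil}). On groups of moderate growth one has to repeat short words instead of single generators, and the mixing time is then of order $D$ (Theorem~\ref{th:main}). Finally, no fixed number of internal states works for all $\varepsilon$; in particular, the persistent walk gives no speed-up on certain virtually abelian groups (Theorem~\ref{th:tor}). The upper bounds hold in total variation from the worst starting point. A bound on the relaxation time would give them only up to a factor $\log|G|$.
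\medskip

\noindent
The proofs are organized as follows. We first eliminate the velocity from the eigenvalue equation. This leads to a nonlinear eigenvalue problem on the group, which is self-adjoint for real values of the spectral parameter. Reductions of this type are used in \cite{Ba92} for non-backtracking operators and in \cite{LMN22} for one-dimensional piecewise deterministic processes. We then treat abelian groups by a smoothing argument, and climb the lower central series with the quasirandomness estimate of Gowers \cite{Go08}. For symmetric walks, comparisons with the abelianization appear in \cite{HH24}, and long jumps along powers of the generators are studied in \cite{SCW19}. Groups of moderate growth are reduced to nilpotent ones by the structure theorem of Breuillard and Tointon \cite{BT16}. The negative result rests on cycle decompositions and the sector condition, as in \cite{Ma06} and \cite[Section 13]{La19}.

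\subsection{Setting}
Let $G$ be a nontrivial finite group and let $S$ be a symmetric generating set containing the identity $e$. We set $d=|S|$ and denote by $D$ the least $n$ such that $S^n=G$. The uniform probability on a finite set $A$ is $u_A$. The space $\ell^2(G)$ is equipped with the scalar product of $u_G$, and $\ell^2_0(G)$ is the subspace of functions of mean zero. With $R_gf(x)=f(xg)$, the simple random walk has transition operator
$$K=\frac1d\sum_{s\in S}R_s,\qquad\text{and}\qquad \<(I-K)f,f\>=\frac1{2d}\sum_{s\in S}\|R_sf-f\|^2 .$$
The smallest eigenvalue of $I-K$ on $\ell^2_0(G)$ is denoted by $\lambda$.

A \emph{walk with memory} is an irreducible aperiodic Markov chain $(X_t,V_t)$ on $G\times\Omega$, where $\Omega$ is finite, whose transitions are of the form
\begin{equation}\label{eq:mem}
P\big((x,v),(xs,v')\big)=\kappa(v;s,v'),\qquad s\in S .
\end{equation}
Thus it moves along the edges of the Cayley graph and commutes with left translations. Its \emph{memory} is $|\Omega|$. Its stationary law is $\mathsf m=u_G\otimes\pi$, where $\pi$ is the stationary law of $(V_t)$. We set
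$$\Delta(t)=\max_{y}\|P^t(y,\cdot)-\mathsf m\|_{\TV},\qquad \tm(P)=\min\{t:\Delta(t)\le1/4\},$$
and $\gap(P)=1-\max|z|$, where $z$ runs over the eigenvalues of $P$ on functions of mean zero. The function $\Delta$ is nonincreasing and
\begin{equation}\label{eq:basic}
\Delta(j\,\tm)\le2^{-j},\qquad \gap(P)^{-1}\le2\,\tm,\qquad \tm\ge D/2 .
\end{equation}
For the first inequality see \cite[Chapter 4]{LP17}. The second follows from $|z|^t\le2\Delta(t)$. The third holds because two balls of radius less than $D/2$ with centers at distance $D$ are disjoint.

We write $a\asymp b$ if $C^{-1}b\le a\le Cb$, the dependence of $C$ being specified each time. The benchmark for our results is the following theorem.

\begin{theorem}[{\cite{DSC94}, \cite[Corollary 1.9]{BT16}}]\label{th:DSC}
Assume that $G$ is nilpotent of class at most $\ell$, or that $D\ge|G|^\varepsilon$. Then $\lambda^{-1}\asymp\tm(K)\asymp D^2$, with constants depending only on $(\ell,d)$, respectively on $(\varepsilon,d)$.
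\end{theorem}

\subsection{Main results}
For $p\in(0,1]$, the \emph{persistent walk} $P_p$ has $\Omega=S$. At each step, $V_{t+1}=V_t$ with probability $1-p$, and otherwise $V_{t+1}$ is drawn uniformly in $S$; this is called a refreshment. Then $X_{t+1}=X_tV_{t+1}$. The presence of $e$ in $S$ rules out periodicity. We begin with nilpotent groups.

\begin{theorem}\label{th:nil}
Let $G$ be nilpotent of class at most $\ell$. Then, for all $p\in(0,1]$,
$$\tm(P_p)\ \asymp\ \gap(P_p)^{-1}\ \asymp\ \frac1p+pD^2,$$
with constants depending only on $\ell$ and $d$. In particular, $\tm(P_{1/D})\asymp D\asymp\lambda^{-1/2}$.
\end{theorem}
\noindent
For instance, on the Heisenberg group modulo $n$ with its standard generators, the choice $p=1/n$ lowers the mixing time from $n^2$ to $n$.

For general groups we use the \emph{periodic walk} $P_{k,p}$, where $k\ge2$ is an integer. Let $W$ be the set of words $(s_1,\dots,s_k)$ with letters in $S$, and let $\Omega=W\cup\{\star\}$. One step from $(x,v)$ consists of two operations.
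\begin{itemize}
\item[(a)] With probability $p$, the state $v$ is refreshed, that is replaced by a uniform element of $\Omega$.
\item[(b)] If now $v=(s_1,\dots,s_k)$, the chain goes to $(xs_1,(s_2,\dots,s_k,s_1))$. If $v=\star$, it goes to $(xs,\star)$ with $s$ uniform in $S$.
\end{itemize}
Between two refreshments, the walker therefore either repeats a word or performs the simple random walk. The stationary law is uniform, and under it the increment is uniform in $S$. Hence $P_{k,p}$ is a lift of $K$ in the sense of \cite{CLP99}, with memory $d^k+1$. Our main theorem reads as follows.

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is an integer $k=k(\varepsilon)$ with the following property. If $D\ge|G|^\varepsilon$ and $p=1/(2D)$, then
$$D/2\ \le\ \tm(P_{k,p})\ \le\ C\,D,$$
where $C$ depends only on $\varepsilon$ and $d$.
\end{theorem}
\noindent
The definition of this walk involves only $S$, $k$ and $D$. No knowledge of the subgroups of $G$ or of its geodesics is needed to run it.

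\subsection{Arbitrary groups and the limits of the speed-up}
We now drop all assumptions on $G$. Introduce the self-adjoint Markov operators
$$A_n=\frac1d\sum_{s\in S}R_s^n,\qquad K_p=\sum_{n\ge1}p(1-p)^{n-1}A_n,$$
and let $\lambda_p>0$ be the smallest eigenvalue of $I-K_p$ on $\ell_0^2(G)$.

\begin{theorem}\label{th:gap}
For every $(G,S)$ and every $p\in(0,1]$,
\begin{equation}\label{eq:gap1}
\frac{p\lambda_p}{d+1}\ \le\ \gap(P_p)\ \le\ 64\,p\lambda_p ,
\end{equation}
and
\begin{equation}\label{eq:gap2}
\gap(P_p)\le\min\big(p,\,128\lambda/p\big).
\end{equation}
\end{theorem}
\noindent
For bounded $d$, the gap of $P_p$ is thus of order $\sqrt\lambda$ if and only if $p\asymp\sqrt\lambda$ and $\lambda_p\asymp1$. In other words, the powers $s^n$ with $n$ of order $\lambda^{-1/2}$ must define an expander. The next theorem shows that torsion obstructs any speed-up, whatever the rule $\kappa$ in \eqref{eq:mem}.

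\begin{theorem}\label{th:tor}
Let $M\ge1$ be an integer.
\begin{itemize}
\item[(i)] If every element of $S^M$ has order at most $q$, then every walk with memory at most $M$ satisfies
$$\tm\ge\big(56\,d\,M^2q^2\,\lambda\big)^{-1}.$$
\item[(ii)] There exist $\varepsilon,c>0$ and a sequence $(G_n,S_n)$ with $|S_n|\le5$, $D_n\to\infty$ and $D_n\ge|G_n|^\varepsilon$, such that every walk with memory at most $M$ on $(G_n,S_n)$ satisfies $\tm\ge cD_n^2$. The groups $G_n$ have abelian subgroups of bounded index.
\end{itemize}
\end{theorem}

\begin{remark}
A left-invariant second-order Markov chain on the Cayley graph has memory at most $d$. Taking $M=5$ in (ii), we see that Theorem~\ref{th:nil} does not extend to groups of moderate growth, for $P_p$ or for any other such chain. By (i), on the finite quotients of a fixed finitely generated torsion group, walks with bounded memory need time at least of order $\lambda^{-1}$. Theorem~\ref{th:tor} makes no claim about lifts which are not left-invariant.
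\end{remark}

\section{Reduction to a nonlinear eigenvalue problem}
\noindent
This section contains the proof of Theorem~\ref{th:gap}.

\subsection{Elimination of the velocity}
For complex $z$ with $|z|>1-p$, define on $\ell^2_0(G)$ the operator
$$T(z)=I-\sum_{n\ge1}p(1-p)^{n-1}z^{-n}A_n .$$
It is self-adjoint when $z$ is real, and $T(1)=I-K_p$.

\begin{lemma}\label{le:pencil}
Let $|z|>1-p$. Then $z$ is an eigenvalue of $P_p$ on functions of mean zero if and only if $\Ker T(z)\neq\{0\}$.
\end{lemma}
\begin{proof}
For a function $f$ on $G\times S$, set $f_s=f(\cdot,s)$ and $g=\frac1d\sum_sR_sf_s$. The functions $f$ and $g$ have the same mean, and $(P_pf)_s=(1-p)R_sf_s+pg$. Since $R_s$ is unitary, the equation $P_pf=zf$ is equivalent to
\begin{equation}\label{eq:fs}
f_s=p\sum_{n\ge0}(1-p)^nz^{-n-1}R_s^ng\qquad\text{for all }s\in S .
\end{equation}
If $f\ne0$ has mean zero and satisfies \eqref{eq:fs}, then $g\neq0$. Applying $R_s$ and averaging over $s$ gives $T(z)g=0$. Conversely, let $g\in\Ker T(z)\setminus\{0\}$ and define $f$ by \eqref{eq:fs}. Then $\frac1d\sum_sR_sf_s=g$, so $f$ is a nonzero eigenfunction of mean zero.
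\end{proof}

\subsection{Proof of Theorem~\ref{th:gap}}
For a unit vector $g\in\ell^2_0(G)$, put
$$b_n=\<(I-A_n)g,g\>=\frac1{2d}\sum_{s\in S}\|R_s^ng-g\|^2 .$$
Since $e\in S$, we have $0\le b_n\le2-2/d$, and therefore $|1-b_n|\le1-b_n/(d-1)$. We also note that
\begin{equation}\label{eq:geo}
\sum_{n\ge1}p(1-p)^{n-1}(1-\beta p)^{-n}=\frac1{1-\beta}\qquad\text{for }0\le\beta<1 .
\end{equation}

We start with the lower bound. Let $z$ be an eigenvalue with $|z|=1-\beta p$ and $0\le\beta<1$, and let $g$ be a unit vector of $\Ker T(z)$. Then
$$1=\Big|\sum_{n\ge1}p(1-p)^{n-1}z^{-n}(1-b_n)\Big|\le\frac1{1-\beta}-\frac{\lambda_p}{d-1}.$$
As $\lambda_p\le2$, this gives $\beta\ge\lambda_p/(d+1)$. The other eigenvalues satisfy $1-|z|\ge p\ge p\lambda_p/(d+1)$.

We turn to the upper bound. Functions of $v$ alone with mean zero are eigenfunctions with eigenvalue $1-p$. Hence $\gap(P_p)\le p$, and we may assume that $\lambda_p\le1/64$. Choose $g$ with $(I-K_p)g=\lambda_pg$. By the spectral theorem for the operators $R_s$, there is a probability measure $\sigma$ on the unit circle such that $b_n=\int(1-\Re\zeta^n)\,d\sigma(\zeta)$. For $0\le r<1$ and $|\zeta|=1$,
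$$\Phi(r,\zeta):=\sum_{n\ge1}r^{n-1}(1-\Re\zeta^n)=\frac{(1+r)(1-\Re\zeta)}{(1-r)\big((1-r)^2+2r(1-\Re\zeta)\big)} .$$
Let $z\in[1-p/2,1]$ and $r=(1-p)/z$. Then $r\ge1-p$ and $1-r\ge p/2$, so that $\Phi(r,\zeta)\le16\,\Phi(1-p,\zeta)$. Consequently,
$$\sum_{n\ge1}p(1-p)^{n-1}z^{-n}b_n=\frac pz\int\Phi(r,\zeta)\,d\sigma\le32\,p\int\Phi(1-p,\zeta)\,d\sigma=32\lambda_p .$$
Take $z=1-\beta p$ with $\beta=32\lambda_p\le1/2$. By \eqref{eq:geo}, $\<T(z)g,g\>\le-\beta+32\lambda_p=0$. On the other hand, $T(1)$ is positive definite. The smallest eigenvalue of $T(\cdot)$ is continuous on the real axis, so it vanishes somewhere in $[1-32p\lambda_p,1)$. Lemma~\ref{le:pencil} then yields \eqref{eq:gap1}.

Finally, $b_n\le n^2b_1$ by the triangle inequality. Choosing $g$ with $b_1=\lambda$, we get $\lambda_p\le\lambda\sum_np(1-p)^{n-1}n^2\le2\lambda/p^2$. This proves \eqref{eq:gap2}. \qed

\section{The nilpotent case}
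\noindent
We work in a slightly wider framework, which will be needed in Section~\ref{sec:mod}. Let $N$ be a finite group and let $(g_v)_{v\in\Sigma}$ be a family of $n\ge2$ elements of $N$, not necessarily distinct. We assume that $g_o=e$ for some $o\in\Sigma$, and that every element of $N$ is a product of at most $R$ elements $g_v^{\pm1}$. The associated persistent walk on $N\times\Sigma$ is defined by $X_{t+1}=X_tg_{V_{t+1}}$, where $(V_t)$ has transition matrix
$$Q(v,w)=(1-p)\mathbf 1_{v=w}+p/n .$$
Its stationary law is uniform, and we denote its mixing time by $\tm(N)$. Its image in a quotient of $N$ is a walk of the same kind, with the same $n$, $p$ and $R$.

\begin{proposition}\label{pr:nil}
If $N$ is nilpotent of class at most $\ell$, then $\tm(N)\le C(p^{-1}+pR^2)$ for all $p\in(0,1]$, where $C$ depends only on $\ell$ and $n$.
\end{proposition}

\subsection{Abelian groups}

\begin{lemma}\label{le:ab}
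Proposition~\ref{pr:nil} holds when $N$ is abelian.
\end{lemma}
\begin{proof}
Let $L=\lceil1/p\rceil+1$ and $t=2Lb$, where the integer $b$ will be chosen later. Cut the time interval into $b$ blocks of length $2L$. Let $v\ne o$ and $0\le j\le L-1$. We say that the block with midpoint $\tau$ has \emph{type} $v$ and \emph{index} $j$ if
$$V_\tau=\dots=V_{\tau+j}=v\qquad\text{and}\qquad V_{\tau+j+1}=\dots=V_{\tau+L}=o .$$
Given $V_\tau=v$, this event has probability $a^{L-1}p/n$, where $a=1-p+p/n$. This number does not depend on $j$. Moreover $a\ge n^{-p}$ by convexity, so that $a^{L-1}\ge n^{-2}$. Whatever happened before the block, $V_\tau=v$ with probability at least $(1-(1-p)^L)/n\ge1/(2n)$. Since $Lp\ge1$, the block has type $v$ with conditional probability at least $1/(2n^4)$.

The number $b_v$ of blocks of type $v$ therefore dominates a binomial variable with parameters $b$ and $1/(2n^4)$. If $b$ is large enough in terms of $n$, the event
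$$\mathcal G=\{b_v\ge b/(4n^4)\ge2\ \text{ for all }v\ne o\}$$
has probability at least $11/12$.

Let $\mathcal F$ be the $\sigma$-field generated by the types of the blocks and by the values of $V$ outside the second halves of the blocks having a type. The probability of a trajectory is unchanged when its indices are modified. Given $\mathcal F$, the indices are thus independent and uniform in $\{0,\dots,L-1\}$. Since $N$ is abelian and $g_o=e$,
$$X_t=Y\prod_{v\ne o}g_v^{Z_v},$$
where $Y$ is $\mathcal F$-measurable and $Z_v$ is the sum of the indices of the blocks of type $v$. The variable $V_t$ is $\mathcal F$-measurable as well.

The conditional law $q_v$ of $Z_v$ is log-concave, as a convolution of uniform laws. Its total variation distance to its shift by one is therefore $\max q_v$. For $|\theta|\le1/2$, the function $\varphi(\theta)=|\sin(\pi L\theta)/(L\sin\pi\theta)|$ is at most $e^{-cL^2\theta^2}$ if $|\theta|\le1/L$, with a universal $c>0$, and at most $1/(2L|\theta|)$ otherwise. Fourier inversion gives, on $\mathcal G$,
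$$\max q_v\le\int_{-1/2}^{1/2}\varphi(\theta)^{b_v}d\theta\le\frac{C(n)}{L\sqrt b}.$$
Every $g\in N$ can be written as $\prod_vg_v^{a_v}$ with $\sum_v|a_v|\le R$. On $\mathcal G$, the conditional laws of $X_t$ and $X_tg$ are hence at distance at most $C(n)pR/\sqrt b$. Averaging over $g$, the same bound holds for the distance between the conditional law of $X_t$ and $u_N$. Finally, the law of $V_t$ is within $(1-p)^t\le2^{-b}$ of $u_\Sigma$. Altogether,
$$\Delta(t)\le\frac1{12}+\frac{C(n)\,pR}{\sqrt b}+2^{-b}.$$
This is at most $1/4$ for $b=\lceil C'(n)(1+p^2R^2)\rceil$. Since $t\le6b/p$, the lemma follows.
\end{proof}

\subsection{Central extensions}
In this subsection, $Z$ is a central subgroup of $N$ which is contained in $[N,N]$ and generated by $r$ elements. We set $m=r+6$.

\begin{lemma}\label{le:qr}
Let $\nu_1,\dots,\nu_m$ be probability measures on $N$, and let $\eta_i$ be the total variation distance between the image of $\nu_i$ in $N/Z$ and $u_{N/Z}$. Then
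$$\|\nu_1*\dots*\nu_m-u_N\|_{\TV}\le\frac18+\sum_{i=1}^m\eta_i .$$
\end{lemma}
\begin{proof}
Give every coset of $Z$ the same mass, keeping the conditional laws of $\nu_i$ on the cosets (they are chosen arbitrarily on cosets of mass zero). This moves $\nu_i$ by $\eta_i$. We may thus assume that all the images are uniform.

Let $\rho$ be a nontrivial irreducible unitary representation of $N$, of dimension $d_\rho$, and let $\hat\nu(\rho)=\sum_g\nu(g)\rho(g)$. The subgroup $Z$ acts through a character $\chi_\rho$. If $\chi_\rho=1$, then $\hat\nu_i(\rho)=0$. In general, for unit vectors $\xi,\xi'$, the function $g\mapsto|\<\rho(g)\xi,\xi'\>|$ is constant on the cosets of $Z$. By Jensen's inequality and Schur's orthogonality relations,
$$|\<\hat\nu_i(\rho)\xi,\xi'\>|^2\le\sum_g\nu_i(g)|\<\rho(g)\xi,\xi'\>|^2=\frac1{|N|}\sum_g|\<\rho(g)\xi,\xi'\>|^2=\frac1{d_\rho}.$$
Since $\det\rho$ is trivial on $[N,N]\supset Z$, we have $\chi_\rho^{d_\rho}=1$. Hence
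\begin{equation}\label{eq:op}
\|\hat\nu_i(\rho)\|_{\mathrm{op}}^2\le1/\ord(\chi_\rho).
\end{equation}

Next, fix a character $\chi$ of $Z$ and set $\nu_\chi(g)=|Z|^{-1}\sum_{z\in Z}\chi(z)\nu_1(gz)$. Then $|\nu_\chi|\le1/|N|$ and $\hat\nu_\chi(\rho)=\mathbf 1_{\chi_\rho=\chi}\,\hat\nu_1(\rho)$. Plancherel's formula gives
\begin{equation}\label{eq:hs}
\sum_{\rho:\,\chi_\rho=\chi}d_\rho\|\hat\nu_1(\rho)\|_{\HS}^2=|N|\sum_g|\nu_\chi(g)|^2\le1 .
\end{equation}
The group $Z$ has at most $q^r$ characters of order $q$. We use the Cauchy--Schwarz inequality and Plancherel's formula, then \eqref{eq:hs} for the first factor and \eqref{eq:op} for the other ones. This yields
$$4\|\nu_1*\dots*\nu_m-u_N\|_{\TV}^2\le\sum_{\rho\ne1}d_\rho\|\hat\nu_1(\rho)\cdots\hat\nu_m(\rho)\|_{\HS}^2\le\sum_{q\ge2}q^{r}q^{-(m-1)}<\frac1{16}.\qedhere$$
\end{proof}

\begin{lemma}\label{le:ext}
One has $\tm(N)\le C\,\tm(N/Z)$, where $C$ depends only on $r$.
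\end{lemma}
\begin{proof}
Let $\eta=1/(8(2m+1))$ and $t=\lceil\log_2(1/\eta)\rceil\,\tm(N/Z)$. By \eqref{eq:basic}, the walk on $(N/Z)\times\Sigma$ is within $\eta$ of equilibrium at time $t$, from any starting point. In particular, $Q^t(v,\cdot)$ is within $\eta$ of $u_\Sigma$.

Let $\nu_{v,w}$ be the law of $X_0^{-1}X_t$ given $V_0=v$ and $V_t=w$, and let $\eta(v,w)$ be the distance between its image in $N/Z$ and $u_{N/Z}$. The sum $\sum_wQ^t(v,w)\eta(v,w)$ is the distance between the law at time $t$ of the quotient walk and $u_{N/Z}\otimes Q^t(v,\cdot)$. It is therefore at most $2\eta$.

Given $V_0,V_t,\dots,V_{mt}$, the increments $X_{(i-1)t}^{-1}X_{it}$ are independent, with laws $\nu_{V_{(i-1)t},V_{it}}$. We apply Lemma~\ref{le:qr} conditionally and take expectations. The law of $(X_{mt},V_{mt})$ is then within $1/8+2m\eta$ of the product of $u_N$ and the law of $V_{mt}$. Hence $\Delta(mt)\le1/8+(2m+1)\eta=1/4$.
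\end{proof}

\subsection{End of the proof of Theorem~\ref{th:nil}}
Suppose that $N$ has class $\ell\ge2$, and let $Z$ be the last nontrivial term of its lower central series. It is central, contained in $[N,N]$, and generated by the $n^\ell$ simple commutators of length $\ell$ in the $g_v$. The quotient $N/Z$ has class $\ell-1$. Proposition~\ref{pr:nil} thus follows by induction from Lemmas~\ref{le:ab} and~\ref{le:ext}.

We apply it with $N=G$, $\Sigma=S$ and $R=D$. Together with \eqref{eq:basic}, it gives
$$\gap(P_p)^{-1}\le2\,\tm(P_p)\le C(p^{-1}+pD^2).$$
Conversely, $\lambda\le CD^{-2}$ by Theorem~\ref{th:DSC}. Thus \eqref{eq:gap2} implies $\gap(P_p)^{-1}\ge c\,(p^{-1}+pD^2)$, with $c>0$ depending only on $\ell$ and $d$. \qed

\section{The moderate growth case}\label{sec:mod}
\noindent
We now prove Theorem~\ref{th:main}, and we assume that $D\ge|G|^\varepsilon$. In this section, constants depend only on $\varepsilon$ and $d$.

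\subsection{A nilpotent section}
We recall the following result, which is the case $\delta=1/4$ of \cite[Theorem 4.1\,(1)]{BT16}.

\begin{theorem}[\cite{BT16}]\label{th:BT}
For every $\varepsilon>0$ there exist integers $D_0$, $m_0$ and $\ell$ with the following property. If $D\ge(|G|/|S|)^\varepsilon$ and $D\ge D_0$, then $G$ has a normal subgroup $H\subset S^{\lfloor D^{1/4}\rfloor}$ such that $G/H$ has a nilpotent subgroup of index at most $m_0$ and class at most $\ell$.
\end{theorem}
\noindent
We set $m=m_0!$ and $k=2m$. A bound on $D$ bounds $|G|$ and leaves only finitely many chains $P_{k,1/(2D)}$, all irreducible and aperiodic. We may therefore assume that $D$ is larger than any given constant.

Replacing the nilpotent subgroup by the intersection of its conjugates, we obtain normal subgroups $H\subset G_1$ of $G$ such that $[G:G_1]\le m$ and $N=G_1/H$ is nilpotent of class at most $\ell$. For $w\in W$, let $\bar w\in G$ be the product of its letters, and set
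$$\Sigma=\{w\in W:\bar w\in G_1\}.$$
This set contains $o=(e,\dots,e)$ and has at least two elements.

Every coset of $G_1$ has a representative in $S^{m-1}$, and we represent $G_1$ by $e$. Write $g\in G_1$ as $s_1\cdots s_D$, and let $r_i$ be the representative of $s_1\cdots s_iG_1$. Then $g=\prod_{i=1}^D r_{i-1}s_ir_i^{-1}$, and each factor belongs to $G_1\cap S^k$. Hence Proposition~\ref{pr:nil} applies to $N$ and to the family $(\bar wH)_{w\in\Sigma}$, with $R=D$.

The subgroup $H$ and the quotient $G/G_1$ will be handled by the state $\star$, through the next lemma.

\begin{lemma}\label{le:star}
Let $D$ be large enough. Let $\nu$ be a probability measure on $G$ whose image in $G/H$ is within $1/8$ of a probability measure invariant under left translation by $G_1$. Then $\|\nu K^D-u_G\|_{\TV}\le1/4$.
\end{lemma}
\begin{proof}
Let $\Pi_H=|H|^{-1}\sum_{h\in H}R_h$. It is an orthogonal projection, and it commutes with $K$ because $H$ is normal. If $\Pi_Hf=0$, then
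$$\|f\|^2=\frac1{2|H|}\sum_{h\in H}\|R_hf-f\|^2\le\frac{\sqrt D}2\max_{s\in S}\|R_sf-f\|^2\le d\sqrt D\,\<(I-K)f,f\> .$$
Moreover $K\ge-1+2/d$, since $e\in S$. The norm of $K$ on $\Ker\Pi_H$ is thus at most $1-1/(d\sqrt D)$. As $K$ is symmetric and $\nu-\nu*u_H\in\Ker\Pi_H$, the Cauchy--Schwarz inequality gives
$$\|\nu K^D-(\nu*u_H)K^D\|_{\TV}\le|G|^{1/2}e^{-\sqrt D/d}\le D^{1/(2\varepsilon)}e^{-\sqrt D/d}\le\frac1{16}.$$

By assumption, $\nu*u_H$ is within $1/8$ of a probability measure $\nu'$ on $G$ which is invariant under left translation by $G_1$. The measure $\nu'K^D$ has the same invariance, so its distance to $u_G$ can be computed in $G/G_1$. In this quotient, $m$ steps of the simple random walk reach any given point with probability at least $d^{-m}$. Therefore
$$\|\nu'K^D-u_G\|_{\TV}\le(1-d^{-m})^{\lfloor D/m\rfloor}\le\frac1{16}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
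Write $P=P_{k,p}$ with $p=1/(2D)$, so that $(1-p)^D\ge1/2$. We use three lower bounds on the powers of $P$, all understood entrywise.

First, let $a\in\{o,\star\}$. Denote by $J_a$ the kernel of $D$ steps of the walk, conditioned on the event that exactly one refreshment occurs and that it produces $a$. This event has probability $Dp(1-p)^{D-1}/|\Omega|$, whence
\begin{equation}\label{eq:m1}
P^D\ge\frac1{4|\Omega|}J_a .
\end{equation}
The kernel $J_a$ commutes with left translations and ends in $G\times\{a\}$.

Second, considering trajectories without refreshment, we get
\begin{equation}\label{eq:m2}
P^D\big((x,\star),(y,\star)\big)\ge\tfrac12K^D(x,y).
\end{equation}

Third, let $v,w\in\Sigma$. Forbidding refreshments during the last $k-1$ of $k$ steps, we find
$$P^k\big((x,v),(x\bar w,w)\big)\ge(1-p)^{k-1}\Big((1-p)\mathbf 1_{v=w}+\frac p{|\Omega|}\Big).$$
Set $\alpha=|\Sigma|/|\Omega|$, $\theta=1-p+p\alpha$ and $p'=p\alpha/\theta$. The last bracket equals $\theta\big((1-p')\mathbf 1_{v=w}+p'/|\Sigma|\big)$. Here $\theta\ge1-p$ and $p/|\Omega|\le p'\le p$. Consequently,
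\begin{equation}\label{eq:m3}
P^k\ge(1-p)^kP'\qquad\text{on }G\times\Sigma,
\end{equation}
where $P'$ is the persistent kernel with parameter $p'$ associated with the family $(\bar w)_{w\in\Sigma}$.

Since $p'\asymp1/D$, Proposition~\ref{pr:nil} and \eqref{eq:basic} provide a time $t_0\le CD$ at which the persistent walk on $N\times\Sigma$ is within $1/8$ of equilibrium. For every $x\in G$, the image of $\delta_{(x,o)}(P')^{t_0}$ in $(G/H)\times\Omega$ is then within $1/8$ of the uniform measure on $(xG_1/H)\times\Sigma$. This uniform measure is invariant under left translation by $G_1$, because $G_1$ is normal. Such invariance is preserved by mixtures and by $J_\star$. Hence, for every starting point $y\in G\times\Omega$,
$$\delta_yJ_o(P')^{t_0}J_\star=\nu_y\otimes\delta_\star,$$
where $\nu_y$ satisfies the assumption of Lemma~\ref{le:star}.

Let $t_1=3D+kt_0$. Combining \eqref{eq:m1}, \eqref{eq:m2} and \eqref{eq:m3}, we obtain
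$$P^{t_1}(y,\cdot)\ge\delta\,(\nu_yK^D)\otimes\delta_\star,\qquad\text{where }\ \delta=\frac{(1-p)^{kt_0}}{32|\Omega|^2}.$$
The number $\delta$ is bounded below by a positive constant, since $pt_0\le C$ and $p\le1/2$. By Lemma~\ref{le:star}, any two of the measures $\nu_yK^D$ are at distance at most $1/2$. Any two rows of $P^{t_1}$ are therefore at distance at most $1-\delta/2$. Iterating gives $\Delta(jt_1)\le(1-\delta/2)^j$, so that $\tm(P)\le\lceil4/\delta\rceil\,t_1\le CD$. The lower bound is contained in \eqref{eq:basic}. \qed

\section{The case when short words have bounded order}
\noindent
It remains to prove Theorem~\ref{th:tor}.

\subsection{A sector condition}
Let $P$ be a walk with memory at most $M$, and assume that the elements of $S^M$ have order at most $q$. We work with real functions in $L^2(\mathsf m)$, and set
$$\E(f)=\<f,(I-P)f\>=\frac12\sum_{y,y'}\mathsf m(y)P(y,y')\big(f(y')-f(y)\big)^2 .$$

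\begin{lemma}\label{le:sector}
For all $f$ and $g$, one has $|\<f,(I-P)g\>|\le2Mq\sqrt{\E(f)\E(g)}$.
\end{lemma}
\begin{proof}
Consider the directed multigraph on $\Omega$ with an edge from $v$ to $v'$ for each label $s\in S$, of weight $\pi(v)\kappa(v;s,v')$. Since $\pi$ is stationary, these weights form a circulation. They are thus a nonnegative combination of simple cycles, each of length at most $M$.

The product of the labels along such a cycle lies in $S^M$, so it has order $j\le q$. Running $j$ times through the cycle from a position $x\in G$ gives a closed path in $G\times\Omega$ of length at most $Mq$. As $x$ ranges over $G$, these paths cover exactly $j$ times each edge lying above an edge of the cycle. It follows that the flow $\mathsf m(y)P(y,y')$ is a nonnegative combination of closed paths of length at most $Mq$.

Along such a path $(y_i)$, set $\nabla_if=f(y_{i+1})-f(y_i)$. Since $\sum_i\nabla_ig=0$,
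$$\Big|\sum_if(y_i)\nabla_ig\Big|=\Big|\sum_i\big(f(y_i)-f(y_0)\big)\nabla_ig\Big|\le Mq\Big(\sum_i(\nabla_if)^2\Big)^{1/2}\Big(\sum_i(\nabla_ig)^2\Big)^{1/2}.$$
We conclude by summing over the paths and using the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{th:tor}\,(i)}
Let $\phi\in\ell^2_0(G)$ be a real unit vector with $(I-K)\phi=\lambda\phi$, and set $f(x,v)=\phi(x)$. Then $f$ has mean zero and norm one, and
$$\E(f)\le\frac12\max_{s\in S}\|R_s\phi-\phi\|^2\le d\lambda .$$
For $\tau>0$, define
$$g=\big(I+\tau(I-P)\big)^{-1}f=\frac1{1+\tau}\sum_{t\ge0}\Big(\frac\tau{1+\tau}\Big)^tP^tf .$$
We have $\tau\E(g)=\<g,f-g\>\le1/4$. By Lemma~\ref{le:sector},
\begin{equation}\label{eq:res}
1-\<f,g\>=\tau\<f,(I-P)g\>\le Mq\sqrt{\tau d\lambda}.
\end{equation}
The operator $h\mapsto P^th-\mathsf m(h)$ has norm at most $2\Delta(t)$ on $L^\infty$ and at most $2$ on $L^1(\mathsf m)$. Interpolation gives $\|P^tf\|\le2\sqrt{\Delta(t)}$, and then $\sum_t\|P^tf\|\le7\,\tm$ by \eqref{eq:basic}. With $\tau=14\,\tm$ we get $\|g\|\le1/2$. Inequality \eqref{eq:res} then yields $1/4\le14\,M^2q^2d\lambda\,\tm$. \qed

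\subsection{Proof of Theorem~\ref{th:tor}\,(ii)}
We first build an infinite virtually abelian group in which all short words have finite order. We do so by counting relators in a subgroup of finite index, a standard method for producing large quotients of free groups (see for instance \cite{OO08}). Constants now depend only on $M$.

Let $F$ be the free group on two generators $a,b$, and let $\mathcal W$ be the set of its nontrivial elements of length at most $M$. Since $F$ is torsion-free and residually finite, it has a normal subgroup $F_1$ of finite index $\iota$ such that every $w\in\mathcal W$ has order $j_w>|\mathcal W|$ in $F/F_1$. By Schreier's formula, $F_1/[F_1,F_1]\simeq\Z^{\iota+1}$.

Let $F_2$ be generated by $[F_1,F_1]$ and the elements $gw^{j_w}g^{-1}$, with $g\in F$ and $w\in\mathcal W$. It is normal in $F$ and contained in $F_1$. The class of $gw^{j_w}g^{-1}$ modulo $[F_1,F_1]$ depends only on $w$ and on the coset $g\<w\>F_1$. The abelian group $B=F_1/F_2$ is therefore the quotient of $\Z^{\iota+1}$ by at most $\sum_w\iota/j_w<\iota$ relations. Hence there is a surjective homomorphism $\psi:B\to\Z$.

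The group $\Gamma=F/F_2$ contains $B$ as a normal subgroup of index $\iota$. For $n\ge2$, set
$$G_n=\Gamma/\{y^n:y\in B\},$$
and let $S_n$ be the image of $\{e,a^{\pm1},b^{\pm1}\}$. Every element of $S_n^M$ has order at most $\iota$. Since $B$ is abelian with $\iota+1$ generators, we have $|G_n|\le\iota\,n^{\iota+1}$ and $D_n\le Cn$.

Fix representatives $r_1,\dots,r_\iota$ of the cosets of $B$ in $\Gamma$, and define $\phi(yr_i)=\exp(2\pi\mathrm i\,\psi(y)/n)$ for $y\in B$. This function is well defined on $G_n$, and it is equidistributed on the $n$-th roots of unity. If $s$ is a generator, then $r_is=y_{i,s}r_{i'}$ for some $i'$, where the finitely many elements $y_{i,s}\in B$ do not depend on $n$. Consequently,
$$|\phi(xs)-\phi(x)|\le C/n\qquad\text{for all }x\in G_n,\ s\in S_n .$$
This implies both $\lambda\le Cn^{-2}$ and $D_n\ge n/C$. In particular, $D_n\ge|G_n|^{1/(\iota+2)}$ for all large $n$. By part (i) with $q=\iota$, every walk with memory at most $M$ on $(G_n,S_n)$ has a mixing time at least of order $n^2$, hence at least $cD_n^2$. Discarding finitely many $n$ completes the proof. \qed

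\end{document}
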